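\documentclass[pra,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Effects of nonunitary and collective encoding on optimal dense coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dense coding with thermal states of a two-qubit \emph{XXZ} model with Dzyaloshinskii-Moriya (DM) interaction and a magnetic field, and allow the sender to encode with arbitrary quantum operations. When the pairs are encoded one at a time, we obtain the exact capacity of every state in which the sender holds a qubit: no operation improves on the better of unitary encoding and discarding the state. This was previously supported only by numerical evidence. When many pairs are encoded together, the same formula remains exact in an explicit low-temperature region, but it can fail near the critical temperature. For all but finitely many fields below the level crossing, collective encoding strictly raises that temperature. Hence there are two-qubit thermal states that are useless for dense coding one at a time and useful collectively.
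\end{abstract}

\maketitle

\section{Introduction}

Shared entanglement increases the amount of classical information that a qubit can carry. With a maximally entangled pair, dense coding conveys two bits per transmitted qubit \cite{BW}. Suppose that the sender's qubit $A$ and the receiver's system $B$ are instead in a mixed state $\rho$. The attainable rate is then the Holevo quantity of the signal ensemble \cite{HSW}, whose maximum over unitary encodings is \cite{Hiroshima}
\begin{equation}
\chi_U=1+\frac{I}{\ln2},\qquad I=S(\rho_B)-S(\rho).
\end{equation}
Here $S(\rho)=-\tr\rho\ln\rho$, and capacities are in bits. Dense coding is called valid when its capacity exceeds 1.

The sender need not use unitaries, and need not treat the pairs separately. If each signal is produced by an arbitrary channel on $n$ of the sender's qubits, the capacity per pair is \cite{HHHLT,Winter,HP}
\begin{equation}\label{chin}
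\chi_n=1+\frac{S(\rho_B)-s_n/n}{\ln2},\qquad
s_n=\min_\Lambda S\big[(\Lambda\otimes\id)(\rho^{\otimes n})\big].
\end{equation}
It is attained by applying the best channel $\Lambda$ and then a uniformly random Pauli string. The receiver always decodes jointly. The capacity with unrestricted encoding is $\chi_\infty=\lim_n\chi_n=\sup_n\chi_n$.

The minimum in Eq.~(\ref{chin}) has been difficult to evaluate even for $n=1$. Numerical work indicated that preprocessing does not help for two qubits \cite{HHHLT}. Horodecki and Piani \cite{HP} asked whether it can create or increase an advantage for a Werner state, and gave an upper bound that does not decide the question. They also showed that if $C$ purifies $\rho$, then $s_n$ is the entanglement of purification $E_P$ \cite{THLD} of $n$ copies of the state of $BC$. Chen and Winter \cite{CW} found strong numerical evidence that $E_P$ is not additive. Baghali Khanian and Negari \cite{KN} proved this for some Werner states; Ref.~\cite{KG} contains an earlier argument, which they dispute. Wang \cite{Wang} obtained a collective dense coding gain of more than $0.000455$ bits with a Werner state on $BC$. These Werner states have rank four, so the sender holds a four-level system.

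Thermal states of coupled spins are a natural source of mixed entangled pairs \cite{ABV}. Zhang \cite{Zhang} calculated $\chi_U$ for the two-qubit \emph{XXZ} model and for the Heisenberg model with DM interaction, and obtained the conditions for $\chi_U>1$. Those conditions concern unitary encoding only. They leave open whether the resulting critical temperature is a limit of the state or of the protocol.

Here we address this question for both models, with a magnetic field added. In Sec.~II we prove that $\chi_1=\max\{1,\chi_U\}$ whenever the sender holds a qubit, which settles the single-copy questions of Refs.~\cite{HHHLT,HP}. In Sec.~III we prove that $\chi_\infty=\chi_U$ in an explicit low-temperature region. In Sec.~IV we show that in a field, collective encoding remains valid above the single-copy critical temperature. Section~V contains the conclusions.

\section{Optimal dense coding using single copies of a two-qubit thermal state}

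The Hamiltonian is
\begin{equation}
H=\frac J2\big[\sigma_{1x}\sigma_{2x}+\sigma_{1y}\sigma_{2y}+\Delta\sigma_{1z}\sigma_{2z}
+D(\sigma_{1x}\sigma_{2y}-\sigma_{1y}\sigma_{2x})\big]+\frac h2(\sigma_{1z}+\sigma_{2z}),
\end{equation}
with $\sigma_z\ket0=-\ket0$. The coupling is antiferromagnetic (AFM) for $J>0$ and ferromagnetic (FM) for $J<0$. The models of Ref.~\cite{Zhang} are $h=D=0$ and $h=0$, $\Delta=1$.

Put $j=|J|\sqrt{1+D^2}>0$. The states $\ket{00}$ and $\ket{11}$ have energies $J\Delta/2\mp h$. After a phase rotation of one spin, the other eigenstates are $\ket{\Psi^\pm}=(\ket{01}\pm\ket{10})/\sqrt2$, with energies $-J\Delta/2\pm j$. Local unitaries do not change any capacity, so we work in this basis and take $h\ge0$. The state $\ket{\Psi^-}$ is the unique ground state exactly when
\begin{equation}
h<h_c=j+J\Delta .
\end{equation}
With Boltzmann's constant set to 1, the thermal state at temperature $T>0$ is
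\begin{equation}\label{state}
\rho=\frac1Z\big[a\proj{00}+b\proj{11}+2p\proj{\Psi^+}+2(1-p)\proj{\Psi^-}\big],
\end{equation}
where $Z=2+a+b$ and
\begin{equation}\label{abp}
a=\frac{e^{(h-J\Delta)/T}}{\cosh(j/T)},\qquad
b=\frac{e^{-(h+J\Delta)/T}}{\cosh(j/T)},\qquad
p=\frac1{1+e^{2j/T}}.
\end{equation}
Both marginals equal $\mathrm{diag}(r_0,r_1)$, with $r_0=(1+a)/Z$ and $r_1=(1+b)/Z$. Define
\[
u(s)=s\ln(1+1/s),\qquad v(s)=\ln(1+s),\qquad k=\ln2-\eta(p),
\]
where $\eta(p)=-p\ln p-(1-p)\ln(1-p)$. Then
\begin{equation}\label{I}
I=\frac{2k-u(a)-v(a)-u(b)-v(b)}{Z}.
\end{equation}

We now evaluate $s_1$. The calculation applies to any state of a qubit $A$ and a finite-dimensional system $B$. Let $\ket\psi_{ABC}$ purify $\rho$. A channel on $A$ is an isometry $V:A\to A'E$ followed by discarding $E$. We must minimize $S(A'B)=S(EC)$ in the state $V\ket\psi$.

\emph{Reduction of the dimensions.} It suffices to take $A'$ and $E$ of the same dimension as the input, as shown by Ibinson, Linden and Winter \cite{ILW}. We recall the reason. For fixed $A'$, the entropy $S(A'B)$ is concave in the channel, so some extreme channel minimizes it. An extreme channel has at most $\dim A$ Kraus operators \cite{Choi}, which gives $\dim E\le\dim A$. Now keep this $E$ fixed and apply the same argument to $S(EC)$ and the channel $A\to E$. This gives $\dim A'\le\dim A$. The argument also shows that a larger output would not lower any $s_n$ in Eq.~(\ref{chin}).

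\emph{Reduction to one parameter.} The range of $V$ is now a two-dimensional space of $2\times2$ matrices. The determinant is a quadratic form on this space. Its discriminant is a polynomial in the entries of two basis matrices, and is not identically zero. After an arbitrarily small change of the range, the form therefore vanishes on two distinct lines. The range is then spanned by two product vectors $\ket{\alpha_\pm}_{A'}\ket{\beta_\pm}_E$ with normalized factors. A further small change and a choice of phases give
\[
x=\langle\alpha_+|\alpha_-\rangle\in(0,1),\qquad y=\langle\beta_+|\beta_-\rangle\in(0,1).
\]
A nearby subspace is the range of a nearby isometry, and the entropy is continuous. It is thus enough to bound $S(A'B)$ for isometries of this form.

The unit vectors $\ket{e_\pm}=V^\dagger\ket{\alpha_\pm}\ket{\beta_\pm}$ form a basis of $A$, with overlap $c=xy\in(0,1)$. For $0\le t\le1$ define
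\begin{equation}\label{Vt}
V_t\ket{e_\pm}=\ket{\alpha_\pm(t)}\ket{\beta_\pm(t)},\qquad
\langle\alpha_+(t)|\alpha_-(t)\rangle=c^t,\quad
\langle\beta_+(t)|\beta_-(t)\rangle=c^{1-t}.
\end{equation}
Each $V_t$ preserves inner products. The given $V$ equals $V_t$ at $t=\ln x/\ln c$, up to unitaries on $A'$ and on $E$. Let $f(t)$ be the entropy of $A'B$ in $V_t\ket\psi$. At $t=0$ the system $A'$ is in a fixed pure state, and at $t=1$ the same is true of $E$. Hence
\begin{equation}\label{ends}
f(0)=S(\rho_B),\qquad f(1)=S(\rho).
\end{equation}

\emph{Concavity of $f$.} The map $V_t$ acts like a beam splitter on the span of two coherent states. We can therefore adapt the argument by which Lupu-Gladstein \emph{et al.} \cite{LG} proved that entropy is concave under optical loss.

Write $\ket\psi=\ket{e_+}\ket{n_+}+\ket{e_-}\ket{n_-}$, and let $N_\pm$ be the coefficient matrices of $\ket{n_\pm}_{BC}$. Concavity is preserved under pointwise limits. By enlarging $B$ or $C$ and perturbing $\psi$, we may thus assume that $N_\pm$ are square and invertible. Put $\Gamma_x=\left(\begin{smallmatrix}1&x\\x&1\end{smallmatrix}\right)$, and from now on let $x=c^t$ and $y=c^{1-t}$. Take $\ket{\alpha_\pm(t)}$ and $\ket{\beta_\pm(t)}$ to be the columns of $\Gamma_x^{1/2}$ and $\Gamma_y^{1/2}$. The coefficient matrix of $V_t\ket\psi$ across $A'B:EC$ is
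\begin{equation}
L=(\Gamma_x^{1/2}\otimes\openone)\begin{pmatrix}N_+&0\\0&N_-\end{pmatrix}(\Gamma_y^{1/2}\otimes\openone),
\end{equation}
which is invertible for $0<t<1$. Let $\tilde L$ be the same matrix with $-N_-$ in place of $N_-$. It belongs to $V_t\ket{\tilde\psi}$, where $\ket{\tilde\psi}=\ket{e_+}\ket{n_+}-\ket{e_-}\ket{n_-}$ is an unnormalized vector independent of $t$. Set
\[
\omega=LL^\dagger,\quad\tilde\omega=\tilde L\tilde L^\dagger,\quad
\tau=L^\dagger L,\quad\tilde\tau=\tilde L^\dagger\tilde L .
\]
The first two are the marginals on $A'B$. The last two are the transposed marginals on $EC$.

For the moment treat $x$ and $y$ as independent. The identity $x\partial_x\Gamma_x=(\Gamma_x-\sigma_z\Gamma_x\sigma_z)/2$ gives $x\partial_x\tau=(\tau-\tilde\tau)/2$ and $y\partial_y\omega=(\omega-\tilde\omega)/2$. For $\Phi=-\tr\omega\ln\omega=-\tr\tau\ln\tau$ we obtain
\[
x\partial_x\Phi=-\tfrac12\tr[(\tau-\tilde\tau)(1+\ln\tau)],\qquad
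y\partial_y\Phi=-\tfrac12\tr[(\omega-\tilde\omega)(1+\ln\omega)].
\]
The operators $\omega$ and $\tau$ have the same spectrum, and so do $\tilde\omega$ and $\tilde\tau$. Since $d/dt=(\ln c)(x\partial_x-y\partial_y)$, it follows that
\begin{equation}\label{fprime}
f'(t)=\frac{\ln c}{2}\big[S(\tilde\omega\|\omega)-S(\tilde\tau\|\tau)\big],
\end{equation}
where $S(X\|Y)=\tr X(\ln X-\ln Y)$ is the relative entropy.

Let $t'<t$. The map $\ket{\alpha_\pm(t)}\mapsto\ket{\alpha_\pm(t')}\ket{d_\pm}$, with unit vectors satisfying $\langle d_+|d_-\rangle=c^{t-t'}$, is an isometry. Discarding its second factor gives a channel on $A'$ that takes both $\omega$ and $\tilde\omega$ from $t$ to $t'$. Relative entropy does not increase under a channel, so $S(\tilde\omega\|\omega)$ is nondecreasing in $t$. The same argument on $E$ shows that $S(\tilde\tau\|\tau)$ is nonincreasing. As $\ln c<0$, Eq.~(\ref{fprime}) shows that $f'$ is nonincreasing. The continuous function $f$ is therefore concave, and by Eq.~(\ref{ends})
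\begin{equation}\label{chord}
f(t)\ge tS(\rho)+(1-t)S(\rho_B)\ge\min\{S(\rho),S(\rho_B)\}.
\end{equation}
The first inequality can also be read as a case of the conditional entropy power inequality \cite{DT}. The new step is that the family (\ref{Vt}) accounts for every encoding of a qubit that needs to be considered.

The identity channel and the channel that resets the qubit attain the two entropies on the right of Eq.~(\ref{chord}). We have proved the following.

\textbf{Result 1.} \emph{For every state of a qubit $A$ and a finite-dimensional system $B$,}
\begin{equation}\label{R1}
s_1=\min\{S(\rho),S(\rho_B)\},\qquad\chi_1=\max\{1,\chi_U\}.
\end{equation}
\emph{Equivalently, $E_P(\sigma_{BC})=\min\{S(\sigma_B),S(\sigma_C)\}$ for every state $\sigma_{BC}$ of rank two.}

For the thermal state, some single-copy encoding is valid if and only if
\begin{equation}\label{valid1}
2k>u(a)+v(a)+u(b)+v(b).
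\end{equation}

Case 1: Zero field. Here $\chi_1=\max\{1,\,2-S(\rho)/\ln2\}$. The conditions found in Ref.~\cite{Zhang} are thus necessary for all single-copy encodings, for both AFM and FM coupling and for all $\Delta$, $D$ and $T$. The choice $\Delta=1$, $D=0$ gives the Werner states, so both questions in Example~1 of Ref.~\cite{HP} have a negative answer.

Case 2: A three-level sender. Result~1 cannot be extended to this case. Mix $(\ket{00}+\ket{11})/\sqrt2$ and $\ket{20}$ with equal weights. Then $S(\rho)=\ln2$, and $\rho_B$ has eigenvalues $3/4$ and $1/4$. The channel with Kraus operators $\proj0+\proj1$ and $\ket0\bra2$ produces eigenvalues $(1\pm2^{-1/2})/2$. Their entropy is below both $S(\rho)$ and $S(\rho_B)$.

\section{The effects of collective encoding at low temperature}

The range of an isometry on several qubits need not contain any product vector, so $s_n$ requires a different method. We first bound a Hilbert-Schmidt norm and then pass to the entropy by interpolation. Bounds on the Hilbert-Schmidt norm have been used to prove additivity of the R\'enyi-2 version of $E_P$ \cite{FK}. To reach the von Neumann entropy, we apply such a bound to complex powers of $\rho$. Below, $\|\cdot\|_\alpha$ is the Schatten norm.

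For any operator $X=\sum_{lm}\ket l\bra m\otimes X_{lm}$ on $AB$, define an operator on two copies of $A$ by
\begin{equation}
M=\sum_{lml'm'}\tr(X_{lm}^\dagger X_{l'm'})\,\ket m\bra l\otimes\ket{l'}\bra{m'}.
\end{equation}
The operator belonging to $X^{\otimes n}$ is $M^{\otimes n}$, with its factors reordered. Let $P$ denote the swap of two identical systems. Using $\tr(Y_1Y_2)=\tr[P(Y_1\otimes Y_2)]$, we find for every channel $\Lambda$ on $n$ qubits
\begin{equation}\label{HS}
\|(\Lambda\otimes\id)(X^{\otimes n})\|_2^2=\tr\big[P\,(\Lambda\otimes\Lambda)(M^{\otimes n})\big]\le\|M\|_1^n .
\end{equation}
The inequality holds because $P$ is unitary and a channel does not increase the trace norm of any operator. Also $\tr PM=\|X\|_2^2$. Thus $\|M\|_1=\|X\|_2^2$ whenever $PM\ge0$.

Take $X=\rho^{1/2+i\xi}$ with $\xi$ real, so that $\|X\|_2=1$. Denote its eigenvalues on $\ket{00}$, $\ket{11}$ and $\ket{\Psi^\pm}$ by $w_0$, $w_1$ and $w_\pm$. With $\mu=(w_++w_-)/2$ and $\nu=(w_+-w_-)/2$, its blocks are
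\[
X_{00}=\mathrm{diag}(w_0,\mu),\quad X_{11}=\mathrm{diag}(\mu,w_1),\quad
X_{01}=\nu\ket1\bra0,\quad X_{10}=\nu\ket0\bra1 .
\]
In the basis $\{\ket{00},\ket{01},\ket{10},\ket{11}\}$,
\begin{equation}
PM=\begin{pmatrix}
|w_0|^2+|\mu|^2&0&0&0\\
0&|\nu|^2&\zeta^*&0\\
0&\zeta&|\nu|^2&0\\
0&0&0&|w_1|^2+|\mu|^2
\end{pmatrix},\qquad\zeta=w_0^*\mu+\mu^*w_1 .
\end{equation}
This matrix is positive semidefinite when $|\zeta|\le|\nu|^2$. For every $\xi$,
\[
|\zeta|\le\frac{(\sqrt a+\sqrt b)(\sqrt{2-2p}+\sqrt{2p})}{2Z},\qquad
|\nu|^2\ge\frac{(\sqrt{2-2p}-\sqrt{2p})^2}{4Z}.
\]
Inserting Eq.~(\ref{abp}), we see that $PM\ge0$ for all $\xi$ provided that
\begin{equation}\label{lowT}
e^{J\Delta/2T}\sinh^2\frac j{2T}\ \ge\ 2\cosh\frac j{2T}\cosh\frac h{2T}.
\end{equation}

Assume Eq.~(\ref{lowT}), and consider
\[
Y(z)=(\Lambda\otimes\id)\big[(\rho^{1-z/2})^{\otimes n}\big],\qquad0\le\operatorname{Re}z\le1 .
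\]
This matrix function is bounded and analytic on the strip. For such functions, the interpolation theorem for Schatten norms (see, e.g., Ref.~\cite{Beigi}) states that
\[
\|Y(\theta)\|_\alpha\le\sup_\xi\|Y(i\xi)\|_1^{1-\theta}\,\sup_\xi\|Y(1+i\xi)\|_2^{\theta},
\qquad\frac1\alpha=1-\frac\theta2,\quad0<\theta<1 .
\]
The first supremum is at most 1 because $\|\rho^{1-i\xi/2}\|_1=1$. The second is at most 1 by Eq.~(\ref{HS}). The positive operators $W_\alpha=(\Lambda\otimes\id)[(\rho^{1/\alpha})^{\otimes n}]$ therefore satisfy $\tr W_\alpha^\alpha\le1$ for $1\le\alpha\le2$, with equality at $\alpha=1$.

Since $\rho$ has full rank, all the $W_\alpha$ have the same support, and we may differentiate at $\alpha=1$. Using $\tr W_\alpha=(\tr\rho^{1/\alpha})^n$, we get
\begin{equation}
0\ge\frac d{d\alpha}\tr W_\alpha^\alpha\Big|_{\alpha=1}
=-S\big[(\Lambda\otimes\id)(\rho^{\otimes n})\big]+nS(\rho).
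\end{equation}
The identity channel gives equality, so $s_n=nS(\rho)$.

\textbf{Result 2.} \emph{If Eq.~(\ref{lowT}) holds, then $\chi_n=\chi_\infty=\chi_U$ for every $n$, with $I$ given by Eq.~(\ref{I}).}

As $T\to0$, the ratio of the two sides of Eq.~(\ref{lowT}) is of order $e^{(h_c-h)/2T}$. Result~2 thus gives the unrestricted capacity on an interval of temperatures for every $h<h_c$.

Case 1: The isotropic AFM model, $\Delta=1$ and $D=h=0$. Equation~(\ref{lowT}) becomes
\[
T\le J/\ln(3+2\sqrt3)\approx0.536J,
\]
while Eq.~(\ref{valid1}) holds up to $T\approx0.783J$. Up to a local unitary, this state is a Bell pair sent through a depolarizing channel, so $\chi_\infty-1$ is at most the quantum capacity of that channel. The latter was recently determined at low noise \cite{MF,SL}. Corollary~1.3 of Ref.~\cite{MF} implies $\chi_\infty=\chi_U$ for error probabilities up to $0.0431\ldots$; that paper also mentions refinements in small dimension. Result~2 reaches the error probability $(2-\sqrt3)/4=0.0669\ldots$, although it concerns only dense coding and not the quantum capacity.

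Case 2: $\Delta=h=0$. For either sign of $J$ and any $D$, the condition is $\cosh(j/2T)\ge1+\sqrt2$. It holds up to $T\approx0.327j$, while Eq.~(\ref{valid1}) holds up to $T\approx0.478j$. In both cases the capacity is exact on more than two thirds of the temperature interval in which unitary dense coding is valid.

\section{The effects of a magnetic field on the critical temperature}

We now turn to a lower bound on $\chi_\infty$. Let $\sigma=\tr_A\proj\psi$. The regularized entanglement of purification of this state of $BC$ is $E_P^\infty(\sigma)=\lim_ns_n/n$. Chen and Winter \cite{CW} proved that every finite decomposition $\sigma=\sum_iq_i\sigma_i$ into states satisfies
\begin{equation}\label{CW}
E_P^\infty(\sigma)\le\sum_iq_iE_P^\infty(\sigma_i)+\sum_iq_iS(\sigma_i\|\sigma).
\end{equation}
The last sum is the Holevo quantity $S(\sigma)-\sum_iq_iS(\sigma_i)$. We apply this bound near $I=0$, where keeping the qubit and discarding it are equally good by Result~1. A weak measurement decides between the two.

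Let $F_1=F$ and $F_0=\openone-F$ be positive definite operators on $A$. Put
\[
q_i=\tr\rho_AF_i,\qquad q_i\sigma_i=\tr_A(F_i\proj\psi).
\]
Placing the whole purifying system on one side or the other gives $E_P^\infty(\sigma_1)\le S(\sigma_{1,C})$ and $E_P^\infty(\sigma_0)\le S(\sigma_{0,B})$. The Schmidt decomposition gives $(\ln\sigma_C)\ket\psi=(\ln\rho)\ket\psi$, with logarithms taken on the supports. By the nonnegativity of relative entropy,
\begin{align*}
q_1S(\sigma_{1,C})&\le-q_1\tr\sigma_{1,C}\ln\sigma_C=-\tr(F\rho\ln\rho),\\
q_0S(\sigma_{0,B})&\le-q_0\tr\sigma_{0,B}\ln\rho_B=S(\rho_B)+\tr(F\rho\ln\rho_B).
\end{align*}
Substitution into Eqs.~(\ref{CW}) and (\ref{chin}) yields
\begin{equation}\label{gain}
(\chi_\infty-1)\ln2\ \ge\ \tr FG-\sum_iq_iS(\sigma_i\|\sigma),\qquad
G=\tr_B\big[\rho(\ln\rho-\ln\rho_B)\big].
\end{equation}
The operator $G$ is Hermitian, and $\tr G=I$. In the Schmidt basis of $A:BC$, the operators $\sigma$ and $q_i\sigma_i$ are the transposes of $\rho_A$ and $\sqrt{\rho_A}F_i\sqrt{\rho_A}$.

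Suppose that $I=0$ and $G\ne0$. Then $\rho_A$ is invertible, because a pure $\rho_A$ gives $G=0$. Take
\[
F=(\openone+\epsilon Q)/2,\qquad Q=G-(\tr\rho_AG)\openone .
\]
This gives $q_i=1/2$ and $S(\sigma_i\|\sigma)\le\ln\tr(\sigma_i^2\sigma^{-1})\le\epsilon^2\tr\rho_AQ^2$. The right side of Eq.~(\ref{gain}) is then at least
\[
\tfrac12\epsilon\tr G^2-\epsilon^2\tr\rho_AQ^2,
\]
which is positive for small $\epsilon>0$. Together with Result~1, this proves that for any state in which the sender holds a qubit,
\begin{equation}\label{general}
I=0\ \text{ and }\ G\ne0\quad\Longrightarrow\quad\chi_1=1<\chi_\infty .
\end{equation}

For the thermal state we can be more explicit. Equation~(\ref{state}) gives $G=\mathrm{diag}(r_0\gamma_0,r_1\gamma_1)$, with
\begin{equation}\label{gamma}
\gamma_0=\frac{k-u(a)-v(b)}{1+a},\qquad\gamma_1=\frac{k-u(b)-v(a)}{1+b}.
\end{equation}
Take $F=\mathrm{diag}(f_0,f_1)$. The last sum in Eq.~(\ref{gain}) is then the classical mutual information between the basis label $m$ and the outcome $i$. For every $q\in(0,1)$ it is at most
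\[
\sum_mr_m\Big[f_m\ln\frac{f_m}q+(1-f_m)\ln\frac{1-f_m}{1-q}\Big].
\]
Choosing $f_m=qe^{\gamma_m}/(1-q+qe^{\gamma_m})$, we obtain
\begin{equation}\label{rate}
\chi_\infty\ge1+\max_{0\le q\le1}\sum_{m=0,1}r_m\log_2\big(1-q+qe^{\gamma_m}\big).
\end{equation}
The endpoints $q=0$ and $q=1$ give the two single-copy rates, $1$ and $\chi_U$. The slope at $q=0$ shows that collective dense coding is valid whenever
\begin{equation}\label{validinf}
r_0e^{\gamma_0}+r_1e^{\gamma_1}>1 .
\end{equation}
The single-copy condition (\ref{valid1}) is $r_0\gamma_0+r_1\gamma_1>0$, which implies Eq.~(\ref{validinf}) by convexity.

Define the critical temperatures
\[
T_1=\sup\{T:\chi_1>1\},\qquad T_\infty=\sup\{T:\chi_\infty>1\}.
\]
For $h<h_c$ we have $I\to\ln2$ as $T\to0$, and $I\to-\ln2$ as $T\to\infty$. By Result~1, $0<T_1<\infty$ and $r_0\gamma_0+r_1\gamma_1=0$ at $T_1$. Unless $\gamma_0=\gamma_1=0$ there, strict convexity gives Eq.~(\ref{validinf}) at $T_1$. By continuity it also holds slightly above $T_1$, so $T_\infty>T_1$.

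It remains to count the exceptions. Fix $J$, $\Delta$ and $D$ with $h_c>0$, so that $\delta_0=J\Delta/j>-1$. Let $h>0$, so that $a>b$. The equations $\gamma_0=\gamma_1=0$ imply
\begin{equation}\label{exc}
\varphi(a)=\varphi(b),\qquad\eta(p)=\ln2-u(a)-v(b),
\end{equation}
where $\varphi=u-v$. We have $\varphi(0^+)=\varphi(1)=0$, $\varphi'(\infty)=0$ and
\[
\varphi''(s)=\frac{s-1}{s(1+s)^2}.
\]
So $\varphi$ increases up to a nondegenerate maximum at some $s_*\in(0,1)$, and decreases afterwards. The first equation in (\ref{exc}) forces $s_*<a<1$ and determines $b=b(a)<s_*$. The function $b(a)$ is analytic. It extends analytically through $a=s_*$, because the maximum is nondegenerate.

Let $R(a)=\ln2-u(a)-v(b(a))$, which is less than $\ln2$. Wherever $R>0$, the second equation in (\ref{exc}) determines an analytic function $p(a)\in(0,1/2)$. Equation~(\ref{abp}) gives $ab=4p(1-p)e^{-2J\Delta/T}$ and $e^{2j/T}=(1-p)/p$. An exceptional point must therefore satisfy
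\begin{equation}\label{delta}
\delta(a)\equiv\frac{\ln[4p(1-p)/(ab)]}{\ln[(1-p)/p]}=\delta_0 .
\end{equation}

Near a zero of $R$ in $[s_*,1)$, we have $p\to0$ while $ab$ stays bounded away from zero. Hence $\delta\to-1\ne\delta_0$, and there are no solutions near such a zero. As $a\to1$, we have $b\to0$ and
\[
(1-\ln2)(1-a)\sim\varphi(a)=\varphi(b)\sim b\ln(1/b),\qquad
\ln2-u(a)\sim(\ln2-\tfrac12)(1-a).
\]
It follows that $R\sim\kappa\,b\ln(1/b)$, and so $p\sim\kappa b$, with $\kappa=(\ln2-\frac12)/(1-\ln2)\approx0.63$. Since $4\kappa>1$, the function $\delta$ tends to zero through positive values. There are thus no solutions near $a=1$ either, whatever the value of $\delta_0$.

If Eq.~(\ref{delta}) had infinitely many solutions, they would accumulate at a point of $[s_*,1)$ where $R>0$. By analyticity, $\delta$ would equal $\delta_0$ from that point up to the next zero of $R$, or up to $a=1$. Both possibilities have been excluded. So there are finitely many solutions, and each fixes a single temperature and a single field $h=(T/2)\ln(a/b)$.

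\textbf{Result 3.} \emph{Fix any $J\neq0$, $\Delta$ and $D$ with $h_c>0$. For all but finitely many fields $h\in(0,h_c)$,}
\begin{equation}
T_\infty>T_1 ,
\end{equation}
\emph{and $\chi_1=1<\chi_\infty$ on an interval of temperatures beginning at $T_1$.}

Case 1: An explicit state. Take $J>0$, $D=0$, $\Delta=\ln1750/\ln7\approx3.84$, $h=J(\Delta-1)$ and $T=2J/\ln7$. Then $a=1/4$, $b=1/1000$ and $p=1/8$. To six decimals,
\begin{gather*}
k=0.316377,\qquad u(a)=0.402359,\qquad v(a)=0.223144,\\
u(b)=0.006909,\qquad v(b)=0.001000 .
\end{gather*}
These values give $I\approx-2.9\times10^{-4}$, $\gamma_0\approx-0.0696$ and $\gamma_1\approx0.0862$. With $q=1/2$, Eq.~(\ref{rate}) reads
\[
(\chi_\infty-1)\ln2\ge\frac I2+\sum_mr_m\ln\cosh\frac{\gamma_m}2>5.9\times10^{-4}.
\]
Hence $\chi_1=1$ and $\chi_\infty>1.0008$. The gain is small, but it comes from a two-qubit state that gives no advantage with any single-copy encoding. The corresponding $\sigma_{BC}$ has rank two and $E_P^\infty<E_P$. This is the lowest rank at which that can happen, since $E_P$ is additive on pure states.

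Case 2: Zero field. Now $a=b$ and $\gamma_0=\gamma_1$, so Eq.~(\ref{rate}) gives only $\chi_1$. Neither kind of anisotropy produces a gain through this bound by itself. The field does so by breaking the symmetry between $\ket{00}$ and $\ket{11}$.

\section{Conclusions}

We have determined the single-copy dense coding capacity under arbitrary encoding operations for every state in which the sender holds a qubit. For the \emph{XXZ} model with DM interaction and a magnetic field, the same expression is the unrestricted capacity whenever Eq.~(\ref{lowT}) holds. For all but finitely many fields below the level crossing, it ceases to be the capacity near the critical temperature, and collective encoding keeps dense coding valid on a strictly larger range of temperatures.

We have not found $\chi_\infty$ outside the region (\ref{lowT}), nor the smallest number of pairs that gives a collective gain. Whether $T_\infty=T_1$ at zero field, or at an exceptional field, remains open.

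\end{document}
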